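\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Asymptotically Robertson--Walker Comoving Frame\\ of the Kerr--de Sitter Black Hole With No Caustics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known cosmological forms of the Kerr--de Sitter metric each lack one of three properties: a time that is the proper time of freely falling observers, regularity at the future black-hole horizon, and a flat Robertson--Walker limit. Here we construct a frame with all three, for every subextremal rotating black hole, with or without charge. It has no caustics in the whole future of a spacelike slice, from the inner horizon to infinity, and we compute the leading deviation from the Robertson--Walker line element. We also find the late-time limit of every comoving frame that stays regular between the two future horizons, assuming neither symmetry nor separability. There are exactly two possible limits, and they are mirror images of each other. It follows that a frame with the three properties can be neither stationary nor symmetric about the equator, and that an open dense set of initial data forms a caustic.
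\end{abstract}
\newpage

\section{Introduction}

Supernova distances point to a positive cosmological constant [1,2]. Such data are read in a comoving frame, whose observers fall freely and move orthogonally to their surfaces of equal proper time. Around a spherical mass a frame of this kind is classical (see e.g.\ [3]). With $H=\sqrt{\Lambda/3}$ it is
\begin{equation}\label{lem}
\begin{gathered}
ds^2=-d\tau^2+(\partial_\chi r)^2d\chi^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\\
r^{3/2}=\rho^{3/2}-\frac{M}{2H^2}\,\rho^{-3/2},\qquad \rho=e^{H\tau}\chi .
\end{gathered}
\end{equation}
This tends to the flat Robertson--Walker metric at large $\rho$. All its observers move outward, however, so the central object is a white hole.

Our subject is the rotating black hole, whose metric is due to Carter [4]:
\begin{equation}\label{met}
g=-\frac{\Delta}{\Sigma}\,\omega^2+\frac{\Sigma}{\Delta}dr^2+\frac{\Sigma}{\Delta_\theta}d\theta^2
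+\frac{\Delta_\theta\sin^2\theta}{\Sigma}\Big(a\,dt-\frac{r^2+a^2}{\Xi}\,d\phi\Big)^2,
\end{equation}
where
\begin{equation}
\begin{gathered}
\omega=dt-\frac{a\sin^2\theta}{\Xi}\,d\phi,\qquad \Sigma=r^2+a^2\cos^2\theta,\qquad \Xi=1+H^2a^2,\\
\Delta=(r^2+a^2)(1-H^2r^2)-2Mr+Q^2,\qquad \Delta_\theta=1+H^2a^2\cos^2\theta .
\end{gathered}
\end{equation}
We assume throughout that $M>0$, $a>0$, and that $\Delta$ has three distinct positive roots $r_i<r_b<r_c$. These are the inner, black-hole and cosmological horizons. The charge $Q$ may vanish. With $X=(r^2+a^2)\partial_t+a\Xi\partial_\phi$, the co-form of (\ref{met}) is
\begin{equation}\label{co}
\Sigma g^{-1}=\Delta\,\partial_r^2-\frac{X^2}{\Delta}+\Delta_\theta\,\partial_\theta^2
+\frac{(a\sin^2\theta\,\partial_t+\Xi\partial_\phi)^2}{\Delta_\theta\sin^2\theta}.
\end{equation}

Abbassi and Khosravi [5], extending the spherical work [6], sought a form of (\ref{met}) that is regular at the horizons and adapted to the Robertson--Walker frame. Up to constant rescalings, the radial part of their co-form is $D\partial_r^2-(P\partial_r+X)^2/D$, where $P$ is a positive multiple of $r^3$, $D>0$ and $D-P^2/D=\Delta$. Since
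\begin{equation}
D\partial_r^2-\frac{(P\partial_r+X)^2}{D}=\Delta\Big(\partial_r-\frac{P}{\Delta D}X\Big)^2-\frac{X^2}{\Delta},
\end{equation}
this is (\ref{co}) with $t$ and $\phi$ shifted by functions of $r$ (see [7] for the spherical case). The coordinate singularities are removed, but the horizons remain. Two limitations also remain. The component $g^{tt}$ is not constant, so the time is not that of a comoving frame. And $g^{tr}$ has the same sign at $r_b$ and $r_c$, so the chart covers a white-hole horizon, as (\ref{lem}) does.

Later work has met parts of the problem. Slices of constant mean curvature can enter the black hole and approach the Robertson--Walker slices. They are known analytically for $a=0$ [8] and numerically for $a\ne0$ [9], but their normal observers are accelerated. Freely falling frames for $\Lambda=0$ were given by Doran [10] and Nat\'ario [11]; the extension to $\Lambda\neq0$ in [12] does not have unit lapse. The closest work is that of Charmousis, Crisostomi, Gregory and Stergioulas [13], who listed the regular stationary, separable solutions of the Hamilton--Jacobi equation. They found that at one critical energy these solutions are regular at both future horizons, and they noted that they are asymmetric about the equator. Charge was included in [14], and the spherical critical frame is studied in [15]. We shall see that the critical frames have no flat Robertson--Walker limit.

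We also use the Hamilton--Jacobi equation, but we drop stationarity and separability. Call a $C^1$ function $\tau$ a \emph{comoving time} if
\begin{equation}\label{hj}
g^{-1}(d\tau,d\tau)=-1
\end{equation}
and $u=-\nabla\tau$ is future directed. Along any future timelike curve $\gamma$ with proper time $s$, the reversed Cauchy--Schwarz inequality gives
\begin{equation}\label{rcs}
\frac{d\tau}{ds}=-g(u,\dot\gamma)\ge1,\qquad\text{with equality only if }\dot\gamma=u .
\end{equation}
Hence the integral curves of $u$, which we call \emph{flow lines}, locally maximize proper time and are geodesics. If $\tau$ is smooth, coordinates that are constant on flow lines bring the metric to the form $-d\tau^2+h_{ij}dx^idx^j$. We say that a \emph{caustic} forms when $\tau$ cannot be continued as a $C^1$ solution of (\ref{hj}).

In Section 2 we build a smooth comoving time that enters the black hole and has a flat Robertson--Walker end. The treatment of infinity uses a device of Graham and Lee [16]. In Section 3 we find the late-time limit of every comoving time without caustics. The strategy there comes from weak KAM theory [17--19], which has a Lorentzian counterpart in [20], but we give the proof directly. The results are stated in Section 4 as (A), (B) and (C).

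\section{Derivations}

Put $f=\Delta/(r^2+a^2)$. The separable solutions of [13,14] are
\begin{equation}\label{sep}
d\tau=\eta\,dt-\frac{\alpha(r)}{f}\,dr+\frac{a\sin\theta\,\beta(\theta)}{\Delta_\theta}\,d\theta,\qquad
\alpha^2=\eta^2-f,\quad \beta^2=\Delta_\theta-\eta^2,
\end{equation}
with $\eta$ constant. On this form the radial terms of (\ref{co}) give $-(r^2+a^2)$ and the angular terms give $a^2\sin^2\theta$, so (\ref{hj}) holds. We need two values of $\eta$.

Let $E^2=f(r_*)$, with $E>0$, be the maximum of $f$ on $[r_b,r_c]$. The quartic $(r^2+a^2)(E^2-f)$ has a double root at $r_*$, leading coefficient $H^2$, no cubic term, and linear term $2Mr$. Therefore
\begin{equation}\label{fac}
(r^2+a^2)(E^2-f)=(r-r_*)^2\Big[H^2(r+r_*)^2-\frac{M}{r_*}\Big].
\end{equation}
Comparing the quadratic terms gives
\begin{equation}\label{Eless}
1-E^2=H^2(a^2+2r_*^2)+\frac{M}{r_*}>0 .
\end{equation}
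The bracket in (\ref{fac}) is positive at $r_i$, where $f=0$, and it increases with $r$. So
\begin{equation}
v(r)=(r-r_*)\sqrt{\frac{H^2(r+r_*)^2-M/r_*}{r^2+a^2}}
\end{equation}
is analytic for $r>r_i$, satisfies $v^2=E^2-f$, and has the sign of $r-r_*$. We also set
\begin{equation}
p(\theta)=\frac{a\sin\theta\sqrt{\Delta_\theta-E^2}}{\Delta_\theta}.
\end{equation}
By (\ref{Eless}), $p>0$ off the axis, and $\int p\,d\theta$ is a smooth function of $\cos\theta$.

Define new coordinates by
\begin{equation}\label{Tdef}
dT=E\,dt-\frac vf\,dr,\qquad d\varphi=d\phi-\frac{a\Xi v}{E\Delta}\,dr .
\end{equation}
Then $\partial_r$ is replaced by $\partial_r-vX/(E\Delta)$, and (\ref{co}) becomes
\begin{equation}\label{reg}
\begin{gathered}
\Sigma g^{-1}=(r^2+a^2)\big(E^2\partial_r^2-V^2\big)+\Delta_\theta\partial_\theta^2
+\frac{(aE\sin^2\theta\,\partial_T+\Xi\partial_\varphi)^2}{\Delta_\theta\sin^2\theta},\\
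V=\partial_T+v\,\partial_r+\frac{a\Xi}{E(r^2+a^2)}\,\partial_\varphi .
\end{gathered}
\end{equation}
Off the axis the four squared vectors are independent. Since $\Xi-\Delta_\theta=H^2a^2\sin^2\theta$, the last two terms equal $\Delta_\theta$ times the co-metric of the unit sphere, plus smooth terms that vanish on the axis. Thus (\ref{reg}) is a smooth Lorentzian co-metric on
\[
{\cal M}=\mathbb R_T\times(r_i,\infty)\times S^2 .
\]
This is the spacetime in which we work. From (\ref{reg}),
\begin{equation}\label{comp}
g^{TT}=-1-\frac{\Delta_\theta p^2}{\Sigma},\qquad
g^{Tr}=-\frac{(r^2+a^2)v}{\Sigma},\qquad g^{rr}=\frac{\Delta}{\Sigma}.
\end{equation}
We orient time so that $T$ increases. Where $\Delta\le0$ the form $dr$ is causal, and the sign of $v$ fixes its orientation. Along future timelike curves, therefore,
\begin{equation}\label{mono}
\dot r<0\quad\text{for } r\le r_b,\qquad\qquad \dot r>0\quad\text{for } r\ge r_c .
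\end{equation}
So $r=r_b$ and $r=r_c$ are the future black-hole and cosmological horizons.

The choice $\eta=E$ in (\ref{sep}) gives the critical solutions of [13],
\begin{equation}\label{tpm}
\tau_+=T-\int_0^\theta p\,d\theta',\qquad \tau_-=T-\int_\theta^\pi p\,d\theta' .
\end{equation}
They are smooth comoving times on all of $\cal M$, and their velocities $u_\pm$ have
\begin{equation}\label{upm}
u_\pm^r=\frac{(r^2+a^2)v}{\Sigma},\qquad u_\pm^\theta=\pm\frac{\Delta_\theta p}{\Sigma}.
\end{equation}
The second choice is $\eta=1$, which we use only for $r>r_c$:
\begin{equation}\label{tF}
\tau_F=t+\frac1{2H}\ln\frac{\Delta_\theta}{\Xi}-\int\frac{\sqrt{1-f}}{f}\,dr .
\end{equation}
We shall join $\tau_+$ to $\tau_F$ without letting the flow lines cross. To do so we prescribe the solution at future infinity.

For $r>r_c$ put $z=1/r$ and $y=(t,\theta,\phi)\in\mathbb R\times S^2$. In this section $O(z^k)$ means $z^k$ times a quantity that is smooth up to $z=0$. We have
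\begin{equation}\label{z2f}
z^2f=-H^2+z^2-\frac{2Mz^3-Q^2z^4}{1+a^2z^2},
\end{equation}
and (\ref{met}) gives
\begin{equation}\label{conf}
z^2g=-\frac{dz^2}{H^2N^2}+\gamma_z,\qquad N^2=-\frac{z^2\Delta}{H^2\Sigma}=1+O(z^2).
\end{equation}
Here $\gamma_z$ is a $t$-independent Riemannian metric on $\mathbb R\times S^2$, smooth up to $z=0$, with
\begin{equation}\label{g0}
\gamma_0=H^2\omega^2+\frac{d\theta^2}{\Delta_\theta}+\frac{\Delta_\theta\sin^2\theta}{\Xi^2}\,d\phi^2 .
\end{equation}
Write $\tau=H^{-1}\ln(Hr)+\psi(z,y)$. The future-directed branch of (\ref{hj}) is then
\begin{equation}\label{psi}
\partial_z\psi=\frac1{Hz}\left(1-\frac1N\sqrt{1+z^2|d_y\psi|^2_{\gamma_z}}\right).
\end{equation}
The bracket is $O(z^2)$, so the right-hand side is a smooth function of $(z,y,d_y\psi)$ up to $z=0$. Hence (\ref{psi}) is a regular first-order evolution equation with data $\psi_0=\psi|_{z=0}$. Its characteristics are the flow lines, parametrized by $z$.

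By (\ref{z2f}), the times $\tau_\pm$ and $\tau_F$ all satisfy $\partial_z\tau=-1/(Hz)+O(z)$. They therefore give solutions $\psi_\pm$ and $\psi_F$ of (\ref{psi}) that are smooth up to $z=0$. We fix the constant in (\ref{tF}) by
\begin{equation}\label{psiF}
\psi_F|_{z=0}=t+\frac1{2H}\ln\frac{\Delta_\theta}{\Xi},
\end{equation}
while $\psi_\pm|_{z=0}$ is $Et$ plus a function of $\theta$.

Let $\zeta(t)$ be smooth and nondecreasing, with $\zeta=0$ for $t\le-1$ and $\zeta=1$ for $t\ge1$. Choose a constant $c_0$ such that $\psi_++c_0\ge\psi_F$ at $z=0$ for $|t|\le1$. We take the data
\begin{equation}\label{data}
\psi_0=\big[(1-\zeta)\psi_F+\zeta\,(\psi_++c_0)\big]_{z=0}.
\end{equation}
They satisfy
\begin{equation}\label{incr}
\partial_t\psi_0=(1-\zeta)+\zeta E+\zeta'\,(\psi_++c_0-\psi_F)\ge E .
\end{equation}

Let $y(z;y_0)$ be the characteristic that starts at $y_0$ with momentum $d\psi_0(y_0)$. Equation (\ref{psi}) contains neither $t$ nor the undifferentiated $\psi$. Moreover $d\psi_0$ is invariant under $t$-translation on each of the ends $t\le-1$ and $t\ge1$. Up to translation, then, the initial conditions form a compact set. So there is $z_1>0$ such that, for $0\le z\le z_1$, the map $y_0\mapsto y(z;y_0)$ is defined everywhere, is a local diffeomorphism, and changes $t$ by less than $1$. It is then proper, hence a covering of the simply connected space $\mathbb R\times S^2$, hence a diffeomorphism.

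The method of characteristics now gives a smooth solution of (\ref{psi}) on $[0,z_1]\times\mathbb R\times S^2$. Let $\tilde\tau$ be the corresponding comoving time on $r\ge R=1/z_1>r_c$. Characteristics that start in $t<-1$ carry the solution $\psi_F$, and those that start in $t>1$ carry $\psi_++c_0$. Also $\partial_t\psi$ is constant on characteristics. Thus, on $r\ge R$,
\begin{equation}\label{three}
\tilde\tau=\tau_F\ \ (t\le-2),\qquad \tilde\tau=\tau_++c_0\ \ (t\ge2),\qquad
\partial_T\tilde\tau=E^{-1}\partial_t\tilde\tau\ge1 .
\end{equation}

Both $\tilde\tau$ and $\tau_++c_0$ increase with $t$, so they have a common upper bound $\tau_1$ on the set $\{r=R,\ t\le3\}$. Define
\begin{equation}\label{glue}
\tau=\begin{cases}
\tau_++c_0 &\text{where } r_i<r\le R \text{ and } \tau_++c_0>\tau_1,\\
\tilde\tau &\text{where } r\ge R \text{ and } \tilde\tau>\tau_1 .
\end{cases}
\end{equation}
Each piece meets $r=R$ only in $t>3$, and near such points the two functions coincide by (\ref{three}). So (\ref{glue}) is a smooth comoving time on an open subset of $\cal M$. Fix $\tau_0>\tau_1$ and put
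\[
S=\{\tau=\tau_0\},\qquad U=\{\tau\ge\tau_0\}.
\]
Since $\partial_T\tau\ge1$, the spacelike surface $S$ is a smooth graph over the whole of $(r_i,\infty)\times S^2$, and $U$ is the closed region above it. For the same reason, any part of $U$ in which $r$ and $\tau$ range over compact intervals is compact.

Follow a flow line from $q\in U$ into the past. By (\ref{mono}), $r$ stays between $\min(r(q),r_b)$ and $\max(r(q),r_c)$. The line thus stays in a compact set until it meets $S$, which it does once and transversally. Conversely, no future causal curve can leave $U$, because $\tau$ increases along it. Hence $U$ is the causal future of $S$ in $\cal M$. The value of $\tau$ and the starting point on $S$ are smooth coordinates on all of $U$.

Toward the future, $\psi$ is bounded on each characteristic, so a flow line needs infinite proper time to reach $r=\infty$. By (\ref{mono}) and compactness, each flow line either is future complete or reaches the inner horizon.

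It remains to compute the metric at the outer end of $S$. On $S$, $r\to\infty$ forces $\psi\to-\infty$ and hence $t\to-\infty$. The flow lines that end at infinity with $t\le-3$ have $\tilde\tau\le\tau_1$ at $r=R$. So they cross $S$ in $r>R$, they cover its outer end, and they carry $\tau=\tau_F$. It is therefore enough to study $\tau_F$ for $z\le z_1$, and we may assume that $z_1$ was chosen as small as we need.

Let a bar denote a quantity computed with $M=Q=0$ at the same $(z,y)$. The metric $\bar g$ is the static de Sitter metric in the coordinates $(t,\varrho,\Theta,\Phi)$ given by [4,21]
\begin{equation}
\varrho\cos\Theta=r\cos\theta,\qquad
\varrho\sin\Theta=\sqrt{\frac{r^2+a^2}{\Xi}}\,\sin\theta,\qquad \Phi=\phi-aH^2t .
\end{equation}
These give $H^2\varrho^2-1=(H^2r^2-1)\Delta_\theta/\Xi$. Hence $\bar\tau_F=t+\frac1{2H}\ln(H^2\varrho^2-1)$, which is the usual Robertson--Walker time. If $\bar x\in\mathbb R^3$ has polar coordinates $(e^{-H\bar\tau_F}\varrho,\Theta,\Phi)$, then
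\begin{equation}\label{dS}
\bar g=-d\bar\tau_F^2+e^{2H\bar\tau_F}\,d\bar x\cdot d\bar x .
\end{equation}
At $z=0$ the function $\bar x$ reduces to the diffeomorphism $\mathbb R\times S^2\to\mathbb R^3\setminus\{0\}$ given by
\begin{equation}\label{xdef}
x^1+ix^2=\frac{e^{-Ht}\sin\theta}{H\sqrt{\Delta_\theta}}\,e^{i(\phi-aH^2t)},\qquad
x^3=\frac{\sqrt\Xi\,e^{-Ht}\cos\theta}{H\sqrt{\Delta_\theta}} .
\end{equation}
In the actual metric we label each flow line of $\tau_F$ by the value $x$ of (\ref{xdef}) at its endpoint. For a large constant $x_0$, the labels $|x|\ge x_0$ all have $t\le-3$ at the endpoint.

At $z=0$, (\ref{xdef}) gives
\begin{equation}\label{xi}
\partial_t=-H\xi^i\partial_i,\qquad \xi=(x^1-aHx^2,\ x^2+aHx^1,\ x^3),\qquad
|\xi|=H^{-1}e^{-H\psi_F}.
\end{equation}
Put $n=\xi/|\xi|$. Since $\gamma_0$ does not contain $M$ or $Q$, (\ref{conf}) and (\ref{dS}) give the first of the relations
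\begin{equation}\label{bd}
dx\cdot dx=|\xi|^2\gamma_0,\qquad \omega=-\frac{n_i\,dx^i}{H|\xi|}\qquad(z=0).
\end{equation}
The second follows on contracting the first with $\partial_t$, because $\gamma_0(\partial_t,\cdot)=H^2\omega$.

Next we compare barred and unbarred quantities. By (\ref{z2f}), the radial derivative $-\sqrt{1-f}/f$ of $\tau_F$ exceeds its barred value by $-Mz^4/H^3+O(z^5)$. Integrating from infinity gives
\begin{equation}\label{dtau}
\tau_F-\bar\tau_F=\frac{M}{3H^3}\,z^3+O(z^4).
\end{equation}
By (\ref{co}), the flow lines of $\tau_F$ obey
\begin{multline}\label{flow}
\frac{dy}{dz}=\frac{-z}{(1+a^2z^2)\sqrt{z^2-z^2f}}
\bigg[\Big(\frac{1+a^2z^2}{z^2f}-\frac{a^2\sin^2\theta}{\Delta_\theta}\Big)\partial_t\\
+Ha^2\sin\theta\cos\theta\,\partial_\theta
+a\Xi\Big(\frac1f-\frac1{\Delta_\theta}\Big)\partial_\phi\bigg].
\end{multline}
The right-hand side is $z$ times a smooth function of $z$, $y$ and $z^2f$. So it differs from its barred value by $O(z^4)$, and $x-\bar x=O(z^5)$. Finally, (\ref{met}) gives
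\begin{equation}\label{dg}
z^2(g-\bar g)=\big(2Mz^3+O(z^4)\big)\,\omega^2+O(z^3)\,dz^2 .
\end{equation}

Put $\Omega=e^{-H\tau_F}=|\xi|z+O(z^2)$. Then $(\Omega,x)$ are smooth coordinates up to $z=0$. The vectors $\partial_i=\partial/\partial x^i$ at fixed $\Omega$ are tangent to the boundary, so $\partial_iz=O(z)$. By (\ref{dtau}), $\Omega-\bar\Omega=O(z^4)$. It follows that $\partial_i\bar\Omega=O(z^4)$ and $\partial_i\bar x^j=\delta_i^j+O(z^5)$. Equations (\ref{dS}), (\ref{bd}), (\ref{dg}) and (\ref{dtau}) now yield
\begin{align}
\bar\Omega^2\,\bar g(\partial_i,\partial_j)&=\delta_{ij}+O(z^4),\nonumber\\
\bar\Omega^2\,(g-\bar g)(\partial_i,\partial_j)&=\frac{2M}{H^2}\,z^3n_in_j+O(z^4),\nonumber\\
\Omega^2/\bar\Omega^2&=1-\frac{2M}{3H^2}\,z^3+O(z^4).\nonumber
\end{align}
Combining them, with $3H^2=\Lambda$, we obtain
\begin{equation}\label{exp}
e^{-2H\tau_F}h_{ij}=\delta_{ij}+\frac{2M}{\Lambda}\,z^3\,(3n_in_j-\delta_{ij})+O(z^4).
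\end{equation}
Here $z$ may be replaced by $1/\rho$, where $\rho=e^{H\tau_F}|\xi|=r\,(1+O(z))$. The isometry $t\to t+b$ adds $b$ to $\tau_F$, and acts on $x$ by a rotation and a dilation by $e^{-Hb}$. It preserves $z$, $\rho$ and the form of (\ref{exp}). The bound on the remainder over a compact range of $t$ therefore holds for all $t$.

\section{Late-Time Limit and Caustics}

We now ask which comoving frames can stay regular near the black hole. Put
\[
W=\{T\ge0,\ r_b\le r\le r_c\},\qquad S_0=W\cap\{T=0\}.
\]
Call a comoving time \emph{lasting} if it is $C^1$ on $W$, boundary included. The origin of $T$ is immaterial. No symmetry is assumed. We write points as $(T,m)$ with $m=(r,\theta,\varphi)$, and measure distances and gradients with a fixed $T$-independent Riemannian metric.

Let $\tau$ be lasting. By (\ref{comp}), $dT/ds\ge1$ on every future timelike curve. Together with (\ref{mono}), this shows that the flow line through any point of $W$ goes back to $S_0$ inside $W$. If $\tau'$ is another lasting time, (\ref{rcs}) shows that
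\begin{equation}\label{mon2}
\tau-\tau'\ \text{ is }
\begin{cases}
\text{nonincreasing along the flow lines of }\tau,\\
\text{nondecreasing along the flow lines of }\tau'.
\end{cases}
\end{equation}
Therefore
\begin{equation}\label{max}
\min_{S_0}(\tau-\tau')\le\tau-\tau'\le\max_{S_0}(\tau-\tau').
\end{equation}
The same holds on any truncation $W\cap\{T\le T_1\}$. In particular $\tau$ is determined by its initial value $\sigma=\tau|_{S_0}$. Taking $\tau'=\tau_+$ shows that $\tau-T$ is bounded on $W$.

We next bound the gradient. The flow lines are geodesics, so they conserve [4]
\begin{equation}\label{cons}
{\cal E}=E\,\partial_T\tau,\quad \ell=\partial_\varphi\tau,\quad
K=\Delta_\theta(\partial_\theta\tau)^2+\frac{(a{\cal E}\sin^2\theta+\Xi\ell)^2}{\Delta_\theta\sin^2\theta}+a^2\cos^2\theta .
\end{equation}
These are continuous on the compact set $S_0$, including the axis, by the remark after (\ref{reg}). So they are bounded on $W$, and so is the angular gradient of $\tau$. In the coordinates of (\ref{met}), equation (\ref{hj}) reads
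\begin{equation}
\Delta^2(\partial_r\tau)^2=\big[(r^2+a^2){\cal E}+a\Xi\ell\big]^2-\Delta\,(r^2+K).
\end{equation}
Hence $d\tau$ is bounded, uniformly in $T\ge0$, on every compact subinterval of $r_b<r<r_c$.

Now we locate the long flow lines. Let $m_+$ and $m_-$ be the points with $r=r_*$ and $\theta=0$ or $\pi$. By (\ref{upm}), the world line $\Gamma_\pm=\{m=m_\pm\}$ is a flow line of $\tau_\pm$. Consider
\[
Y=T+\int_{r_*}^rv\,dr' .
\]
From (\ref{comp}) and $f<1$ we get $g^{-1}(dY,dT)<0$ and
\begin{equation}
-g^{-1}(dY,dY)=1+\frac{\Delta_\theta p^2+(r^2+a^2)(2-f)v^2}{\Sigma}\ge1+w,\qquad
w=v^2+\frac{\Delta_\theta p^2}{\Sigma}.
\end{equation}
So $dY/ds\ge\sqrt{1+w}$ along future timelike curves. On a flow line of $\tau$ we have $d\tau/ds=1$, and $Y-\tau$ is bounded on $W$. There is thus one constant $C$ such that every segment of a flow line in $W$ satisfies
\begin{equation}\label{int}
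\int\big(\sqrt{1+w}-1\big)\,ds\le C .
\end{equation}
The continuous function $w(m)$ vanishes only at $m_+$ and $m_-$. For each $\epsilon>0$, therefore, the proper time that a flow line spends in $W$ at distance more than $\epsilon$ from both points is bounded, independently of the line.

Put $k_\pm=\tau-\tau_\pm$. By (\ref{mon2}), the bounded function $k_\pm$ is nondecreasing on $\Gamma_\pm$. Let $c_\pm$ be its limit there, so that $k_\pm\le c_\pm$ on $\Gamma_\pm$. Let $L$ be a Lipschitz constant for $k_\pm$ near $m_\pm$, uniform in $T$. We claim that, as $T\to\infty$,
\begin{equation}\label{lim}
\tau-\tau_\infty\to0,\qquad \tau_\infty=\max(\tau_++c_+,\ \tau_-+c_-),
\end{equation}
uniformly on compact subsets of $(r_b,r_c)\times S^2$. By the gradient bound it is enough to prove this at each fixed $m$ off the axis. Let $\epsilon>0$ be small.

For the lower bound, (\ref{upm}) shows that the flow line of $\tau_\pm$ through $(T,m)$ tends to $m_\pm$ in the past. So it passes through a point $(T-b,m')$ with $m'$ within $\epsilon$ of $m_\pm$, where $b\ge0$ and $m'$ do not depend on $T$. For $T\ge b$, (\ref{mon2}) gives
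\[
k_\pm(T,m)\ge k_\pm(T-b,m')\ge k_\pm(T-b,m_\pm)-L\epsilon .
\]
Hence $\liminf k_\pm(T,m)\ge c_\pm$ for both signs, that is, $\liminf(\tau-\tau_\infty)\ge0$.

For the upper bound, follow the flow line of $\tau$ from $(T,m)$ back to $S_0$. Its proper length tends to infinity with $T$, because $\tau-T$ is bounded. By (\ref{int}), for large $T$ it contains a point $(T',m')$ with $m'$ within $\epsilon$ of $m_+$ or $m_-$. For the corresponding sign, (\ref{mon2}) gives
\[
k_\pm(T,m)\le k_\pm(T',m')\le c_\pm+L\epsilon .
\]
Hence $\tau-\tau_\infty\le L\epsilon$ at $(T,m)$, and (\ref{lim}) is proved.

We now show that only one branch of the maximum occurs. Take any points $(T_j,m_j)$ with $T_j\to\infty$ and $m_j\to m\in(r_b,r_c)\times S^2$. Translate the $j$th point and its flow line by $-T_j$. By the gradient bound, a subsequence of the velocities converges to a unit future vector $u_\infty$ at $q=(0,m)$. The translated flow lines are geodesics, so on a short interval $0\le s\le\delta$ they converge to the geodesic $\gamma$ with $\dot\gamma(0)=u_\infty$. On each of them $\tau$ grows at unit rate. Thus (\ref{lim}) gives
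\[
\tau_\infty(\gamma(s))=\tau_\infty(q)+s .
\]
Choose any sign that attains the maximum in (\ref{lim}) at $q$. Since $\tau_\pm+c_\pm\le\tau_\infty$ everywhere, with equality at $q$, we get $\tau_\pm(\gamma(s))-\tau_\pm(q)\le s$. The equality case of (\ref{rcs}) then forces
\begin{equation}\label{uinf}
u_\infty=u_\pm(q).
\end{equation}

Off the axis $u_+\ne u_-$, by (\ref{upm}). So the two branches cannot be equal at any point off the axis. That set is connected and dense, and therefore one sign attains the maximum everywhere. With this sign, (\ref{uinf}) holds for every convergent subsequence. We conclude that
\begin{equation}\label{att}
\tau-\tau_\pm\to c_\pm,\qquad d\tau-d\tau_\pm\to0\qquad(T\to\infty),
\end{equation}
uniformly on compact subsets of $(r_b,r_c)\times S^2$.

The first consequence concerns stationary frames. Let $\tau$ be a comoving time on $r\ge r_b$ with $d\tau$ independent of $T$. By (\ref{att}) it equals $\tau_\pm$ plus a constant between the horizons. The same then holds for $r>r_c$, because flow lines are geodesics and those of $\tau_\pm$ that cross $r=r_c$ fill this region. Label them by their endpoints (\ref{xdef}). By (\ref{conf}), (\ref{xi}) and (\ref{bd}), their spatial metric $h$ obeys
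\begin{equation}\label{nonflat}
\lim_{\tau_\pm\to\infty}e^{-2H\tau_\pm}h=H^{-2}e^{-2H\psi_\pm}\gamma_0
=e^{2H(\psi_F-\psi_\pm)}\,dx\cdot dx ,
\end{equation}
with $\psi_F$ and $\psi_\pm$ taken at $z=0$. The last factor is $e^{2H(1-E)t}$ times a function of $\theta$. By (\ref{xdef}) it is homogeneous in $x$ of degree $-2(1-E)$, which lies strictly between $-2$ and $0$. By Liouville's theorem on conformal maps, a flat multiple of $dx\cdot dx$ has locally a constant factor or a factor proportional to $|x-x'|^{-4}$. If such a factor is homogeneous, its degree is $0$ or $-4$. So (\ref{nonflat}) is flat on no open set.

The second consequence is a condition on the initial value $\sigma$ of any lasting time. Let $J$ be the radial segment $\theta=\pi/2$, $\varphi=0$ of $S_0$, and launch from each of its points the geodesic with velocity $u$. The points whose geodesics enter $r<r_b$ form an open subset of $J$, and so do those whose geodesics enter $r>r_c$. By (\ref{mono}) the two subsets are disjoint, and each contains one end of $J$. Since $J$ is connected, some geodesic does neither.

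That geodesic is a flow line that stays in $r_b<r<r_c$. It has infinite proper length, since otherwise it would remain in a compact part of $W$ and could be extended. By (\ref{int}) it comes near $r=r_*$ at arbitrarily late times. By (\ref{att}), its constants (\ref{cons}) must then equal those of $\tau_\pm$, namely ${\cal E}=E$, $\ell=0$ and $K=a^2$. Evaluating them at the starting point gives
\begin{equation}\label{nec}
\partial_\varphi\sigma=0\quad\text{and}\quad|\partial_\theta\sigma|=a\sqrt{1-E^2}
\qquad\text{at some point of }J .
\end{equation}

Condition (\ref{nec}) says that the plane curve $r\mapsto(\partial_\theta\sigma,\partial_\varphi\sigma)|_J$ passes through one of two given points. Its failure is an open condition in $C^2(S_0)$. It is also a dense one. Indeed, the image of a $C^1$ curve has zero area, and adding $\epsilon_1\cos\theta+\epsilon_2\sin\theta\sin\varphi$ to $\sigma$ translates the curve by $(-\epsilon_1,\epsilon_2)$. So almost every such addition violates (\ref{nec}). For these data a caustic forms at finite $T$, since solutions on all truncations of $W$ would agree by (\ref{max}) and would give a lasting time.

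Data symmetric under $\theta\to\pi-\theta$ always violate (\ref{nec}), and for them we can bound the time of breakdown. Suppose that $\tau$ is $C^1$ on $W\cap\{T\le T_1\}$ and that $\sigma$ is symmetric. By (\ref{max}), $\tau$ is symmetric too. So the flow line through a point $q$ with $\theta=\pi/2$ and $T=T_1$ lies in the equatorial plane, which is totally geodesic. There (\ref{comp}) gives
\begin{equation}\label{lam}
\frac{dT}{ds}\ge\sqrt{-g^{TT}}\ge\lambda,\qquad \lambda=\sqrt{1+\frac{a^2(1-E^2)}{r_c^2}}>1 .
\end{equation}
Hence $\tau(q)\le\max\sigma+T_1/\lambda$. On the other hand, $\tau_+\le0$ on $S_0$, and $p\le a\sin\theta$ gives $\tau_+(q)\ge T_1-a$. So (\ref{max}) yields $\tau(q)\ge T_1-a+\min\sigma$. Together these give
\begin{equation}\label{life}
T_1\le\frac{\lambda}{\lambda-1}\,\big(a+\max\sigma-\min\sigma\big).
\end{equation}

\section{Conclusion}

We collect what has been proved. The only assumptions are that $\Lambda$, $M$ and $a$ are positive and that $\Delta$ has three distinct positive roots.

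\medskip\noindent
{\bf (A)} \emph{There is a smooth spacelike slice $S$, running from the inner horizon through both future horizons to $r=\infty$, whose whole causal future in $\cal M$ is covered by one smooth comoving frame,
\begin{equation}
ds^2=-d\tau^2+h_{ij}(\tau,x)\,dx^idx^j,\qquad\tau\ge\tau_0 .
\end{equation}
Each of its observers either lives forever or reaches the inner horizon. The outer end of $S$ has Cartesian comoving coordinates $|x|\ge x_0$ in which
\begin{equation}\label{final}
ds^2=-d\tau^2+e^{2H\tau}\Big[\delta_{ij}+\frac{2M}{\Lambda\rho^3}\,(3n_in_j-\delta_{ij})+O(\rho^{-4})\Big]dx^idx^j ,
\end{equation}
uniformly for $\tau\ge\tau_0$. Here}
\[
\rho=e^{H\tau}|\xi|,\qquad n=\frac{\xi}{|\xi|},\qquad \xi=(x^1-aHx^2,\ x^2+aHx^1,\ x^3).
\]

\noindent
{\bf (B)} \emph{Every comoving time that is $C^1$ on $\{T\ge0,\ r_b\le r\le r_c\}$ approaches $\tau_+$ or $\tau_-$, up to a constant, as $T\to\infty$. The convergence includes the gradient and is locally uniform in $r_b<r<r_c$. In particular $\tau_\pm$ are, up to constants, the only stationary comoving times on $r\ge r_b$, and neither has a flat Robertson--Walker limit.}

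\medskip\noindent
{\bf (C)} \emph{Initial values that violate (\ref{nec}) form a caustic in $r_b\le r\le r_c$ in finite time. They make up an open dense subset of $C^2(S_0)$. They include all data symmetric about the equator, and for those the time of breakdown obeys (\ref{life}).}
\medskip

The line element (\ref{final}) tends to the flat Robertson--Walker one both at large distance and at late time. At leading order the rotation enters only through the spiral field $\xi$. The $\rho^{-3}$ term has the form known for the data of Kerr--de Sitter at conformal infinity [22], and on setting $a=0$ it agrees with the expansion of (\ref{lem}). Near the hole and in the outer region, the time function is given by the quadratures (\ref{tpm}) and (\ref{tF}), which are due to [13,14]. In between it is fixed by the characteristics of (\ref{psi}) and is not in closed form. By (B), a time-dependent transition of this kind cannot be avoided. By (C), the north--south asymmetry seen in [13] is forced by the rotation and is not a product of the separation of variables.

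It might be objected that (A) is only a change of coordinates, and that Gaussian coordinates exist near every spacelike slice. The geometry is indeed Carter's, and by (\ref{mono}) its event horizon is still present. But whether an irrotational family of free observers can avoid caustics for all time does not depend on coordinates, and the local construction does not decide it. Nor does the usual focusing theorem, whose curvature hypothesis fails when $\Lambda>0$. Statements (B) and (C) show that around a rotating black hole most such families fail, and that the rest have only two possible final states. Statement (A) shows that one which survives can also join the Hubble flow.

\begin{thebibliography}{99}
\bibitem{1} A. G. Riess et al., Astron. J. {\bf 116} (1998) 1009.
\bibitem{2} S. Perlmutter et al., Astrophys. J. {\bf 517} (1999) 565.
\bibitem{3} J. Podolsk\'y, \emph{The structure of the extreme Schwarzschild--de Sitter space-time}, gr-qc/9910029.
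\bibitem{4} B. Carter, Commun. Math. Phys. {\bf 10} (1968) 280; and in \emph{Black Holes}, eds.\ C. DeWitt and B. S. DeWitt (Gordon and Breach, 1973).
\bibitem{5} A. H. Abbassi and Sh. Khosravi, \emph{Asymptotically non-static Kerr-deSitter spacetime with no event horizon}, arXiv preprint (December 2001).
\bibitem{6} A. H. Abbassi, gr-qc/9902009.
\bibitem{7} L. de Lima and D. C. Rodrigues, \emph{Schwarzschild--de Sitter spacetime in regular coordinates with cosmological time}, arXiv:2508.00951.
\bibitem{8} K. A. Dennison and T. W. Baumgarte, \emph{Schwarzschild--de Sitter spacetimes, McVittie coordinates, and trumpet geometries}, arXiv:1710.07373.
\bibitem{9} A. De Felice, \emph{Horizon-penetrating rotating black-hole configurations in VCDM}, arXiv:2611.11775.
\bibitem{10} C. Doran, Phys. Rev. D {\bf 61} (2000) 067503.
\bibitem{11} J. Nat\'ario, \emph{Painlev\'e--Gullstrand coordinates for the Kerr solution}, arXiv:0805.0206.
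\bibitem{12} H.-C. Lin and C. Soo, \emph{Generalized Painlev\'e--Gullstrand descriptions of Kerr--Newman black holes}, arXiv:0905.3244.
\bibitem{13} C. Charmousis, M. Crisostomi, R. Gregory and N. Stergioulas, \emph{Rotating black holes in higher order gravity}, arXiv:1903.05519.
\bibitem{14} K. Takahashi and H. Motohashi, \emph{General Relativity solutions with stealth scalar hair in quadratic higher-order scalar-tensor theories}, arXiv:2004.03883.
\bibitem{15} G. E. Volovik, \emph{Painlev\'e--Gullstrand coordinates for Schwarzschild--de Sitter spacetime}, arXiv:2209.02698.
\bibitem{16} C. R. Graham and J. M. Lee, Adv. Math. {\bf 87} (1991) 186.
\bibitem{17} A. Fathi, C. R. Acad. Sci. Paris S\'er. I {\bf 327} (1998) 267.
\bibitem{18} G. Namah and J.-M. Roquejoffre, Comm. Partial Differential Equations {\bf 24} (1999) 883.
\bibitem{19} A. Davini and A. Siconolfi, SIAM J. Math. Anal. {\bf 38} (2006) 478.
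\bibitem{20} S. Suhr, \emph{Aubry--Mather theory for Lorentzian manifolds}, arXiv:1102.1386.
\bibitem{21} S. Akcay and R. A. Matzner, Class. Quantum Grav. {\bf 28} (2011) 085012.
\bibitem{22} M. Mars, T.-T. Paetz, J. M. M. Senovilla and W. Simon, Class. Quantum Grav. {\bf 33} (2016) 155001.
\end{thebibliography}
\end{document}
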